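# A short proof of Bommier-Hato's theorem on Volterra operators on Bergman spaces of Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bommier-Hato gave two sufficient conditions and one necessary condition for a Volterra operator to be bounded on Hilbert spaces of Dirichlet series with divisor weights. We give a short proof of all three. An averaging identity replaces the divisor weight by a logarithmic or constant weight, for which the estimates are direct. The proof uses no Bohr lift, vertical limits, local embedding theorems or Carleson measure theorems. The method also gives the sharp dependence of the bound on the number of primes in the symbol.

## 1. The theorem and earlier work

Write $s=\sigma+it$ and $\mathbb C_\theta=\{\sigma>\theta\}$. Let $\mathcal D$ be the class of Dirichlet series that converge in some half-plane. Let $\mathcal D_d$ consist of those supported on integers whose prime factors are among the first $d$ primes $p_1,\dots,p_d$.

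For a positive sequence $v$, let $\mathcal H^2_v$ be the Hilbert space of series $f=\sum a_nn^{-s}$ with
$$\|f\|_v^2=\sum_{n\ge1}\frac{|a_n|^2}{v_n}<\infty .$$
We omit the subscript when $v\equiv1$.

For $g=\sum b_nn^{-s}\in\mathcal D$, the Volterra operator is $T_gf(s)=-\int_s^{+\infty}f(z)g'(z)\,dz$. In terms of coefficients,
$$fg'=\sum_{n\ge2}c_nn^{-s}\quad\Longrightarrow\quad T_gf=-\sum_{n\ge2}\frac{c_n}{\log n}\,n^{-s}.\tag{1}$$
Let $\|T_g\|_v$ be its norm on $\mathcal H^2_v$. Each $c_n$ depends on finitely many coefficients of $f$, so it suffices to test this norm on Dirichlet polynomials.

The space $\mathrm{Bloch}(\mathbb C_\theta)$ consists of the analytic functions on $\mathbb C_\theta$ with
$$\|g\|_{\mathrm{Bloch}(\mathbb C_\theta)}=\sup_{s\in\mathbb C_\theta}(\sigma-\theta)|g'(s)|<\infty .$$
As usual, $BMOA(\mathbb C_0)$ consists of the analytic functions on $\mathbb C_0$ that are Poisson integrals of functions of bounded mean oscillation. We write $\|g\|_{BMO}$ for the seminorm of the boundary function.

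Fix $\beta>0$. Throughout, $w_n$ is either the $\beta$-th power of the number of divisors of $n$, or the $n$-th coefficient of $\zeta^{\beta+1}$. Both weights are multiplicative. If $p$ is prime, $j\ge1$, and $p^{j-1}$ is the exact power of $p$ dividing $k$, then respectively
$$\frac{w_{pk}}{w_k}=\Big(1+\frac1j\Big)^\beta\qquad\text{or}\qquad\frac{w_{pk}}{w_k}=1+\frac\beta j .\tag{2}$$

**Theorem 1** (Bommier-Hato [2, Theorem 1]). *Let $g\in\mathcal D$.*

*(a) If $g\in\mathcal D_d\cap\mathrm{Bloch}(\mathbb C_0)$, then $\|T_g\|_w\le C_{d,\beta}\|g\|_{\mathrm{Bloch}(\mathbb C_0)}$.*

*(b) If $g\in BMOA(\mathbb C_0)$, then $\|T_g\|_w\le C\|g\|_{BMO}$.*

*(c) If $T_g$ is bounded on $\mathcal H^2_w$, then $g\in\mathrm{Bloch}(\mathbb C_{1/2})$ and $\|g\|_{\mathrm{Bloch}(\mathbb C_{1/2})}\le C_\beta\|T_g\|_w$.*

### Earlier proofs

In [2], part (a) is proved through a Littlewood–Paley formula on the infinite polydisc. A $(d+1)$-dimensional integral is then split into $d$ regions, with separate cases for $\beta\ge1$ and $\beta<1$. The resulting constant depends on $d$. Part (b) is reduced to the unweighted theorem of Brevig, Perfekt and Seip [3, Theorem 2.3], whose proof uses vertical limits and Carleson measures. Part (c) uses an embedding of $\mathcal H^2_w$ in a Bergman space, a comparison of Carleson measures for the two spaces, and the Carleson measure description of the Bloch space.

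Chen and Wang [4] extended (b) to the $L^p$ versions of these spaces, as reported in [7]. A further proof of the unweighted case of (b), by area operators, is reported in [11]. For McCarthy's spaces [9], which have logarithmic weights, the analogues of (a) and (c) are due to Fu, Guo and Yan [5] and to Gómez-Cabello, Lefèvre and Queffélec [7]. For the divisor weights, I know of no proof of the whole theorem simpler than that of [2].

### What is new

The main new step is a comparison between weights (Lemma 3). It reduces (a) to a Gamma integral and (b) to the unweighted space. We prove both resulting estimates directly. Part (c) follows by testing on one reproducing kernel.

The method also determines the order of the constant in (a).

**Theorem 2.** *The best constant in Theorem 1(a) is comparable to $\sqrt{\log(3\log p_d)}$, with comparison constants depending only on $\beta$. Moreover, there is a symbol $g\in\mathcal D\cap\mathrm{Bloch}(\mathbb C_0)$ for which $T_g$ is unbounded on $\mathcal H^2_w$.*

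Thus the restriction to finitely many primes cannot be dropped, a point left open in [2]. Sections 2–5 prove Theorem 1. Section 6, which they do not use, proves Theorem 2.

### Classical facts used

Beyond basic analysis we use two textbook results. Both also underlie the earlier proofs.

* **Bohr's theorem** [1]. If $h\in\mathcal D$ extends to a bounded analytic function on $\mathbb C_\theta$, then its series converges uniformly on $\mathbb C_{\theta+\delta}$ for every $\delta>0$.

* **Garsia's form of the BMO norm** [6, Chapter VI, Corollary 2.4]. Let $U_h$ denote the Poisson integral of $|h(it)|^2$ on $\mathbb C_0$. For $g\in BMOA(\mathbb C_0)$,
$$G^2:=\sup_{\mathbb C_0}\big(U_g-|g|^2\big)\le C\|g\|_{BMO}^2 .\tag{3}$$

## 2. Two tools

### Changing the weight

**Lemma 3.** *Let $v$ be a positive sequence. Suppose that $w_{mk}/v_{mk}\ge w_k/v_k$ for all $k\ge1$ and all $m$ with $b_m\ne0$. Then $\|T_g\|_w\le\|T_g\|_v$.*

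*Proof.* Assume $\|T_g\|_v<\infty$. Let $D$ multiply the $n$-th coefficient by $u_n=\sqrt{w_n/v_n}$, and let $D^{it}$ multiply it by $u_n^{it}$. Then $D:\mathcal H^2_v\to\mathcal H^2_w$ is unitary, and $(D^{it})$ is a strongly continuous unitary group on $\mathcal H^2_v$. We claim that
$$D^{-1}T_gD=\int_{\mathbb R}D^{-it}\,T_g\,D^{it}\,\frac{dt}{\pi(1+t^2)} .$$

The $(n,k)$ matrix entry of $T_g$ vanishes unless $n=mk$ with $b_m\neq0$. In that case $x=u_k/u_n\le1$. The left side multiplies this entry by $x$, and the right side multiplies it by
$$\int_{\mathbb R}x^{it}\,\frac{dt}{\pi(1+t^2)}=e^{-|\log x|}=x .$$
This proves the claim. On $\mathcal H^2_v$, the left side has norm $\|T_g\|_w$, and the right side is an average of operators of norm $\|T_g\|_v$. ∎

The averaging is the standard proof that $e^{-|x-y|}$ is a contractive Schur multiplier. The case $v\equiv1$ of the lemma is stated in [2, Lemma 9]; see the remark in Section 4.

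### Mean values

Put $h_\sigma(s)=h(s+\sigma)$ and $d\lambda_R(t)=\dfrac{R\,dt}{\pi(R^2+t^2)}$. We use Carlson's mean value formula in the form
$$\|h_\sigma\|^2=\lim_{R\to\infty}\int_{\mathbb R}|h(\sigma+it)|^2\,d\lambda_R(t).\tag{4}$$
It holds for Dirichlet polynomials because $\int(m/n)^{it}d\lambda_R=e^{-R|\log(m/n)|}$. By approximation it holds whenever the series of $h$ converges uniformly on the line $\Re s=\sigma$.

Now let $f$ be a Dirichlet polynomial, and let $g\in\mathcal D$ have $B=\|g\|_{\mathrm{Bloch}(\mathbb C_0)}<\infty$. Then $fg'$ is bounded on $\mathbb C_\theta$ for every $\theta>0$. By Bohr's theorem, (4) applies to $fg'$ for every $\sigma>0$. Since $|g'(\sigma+it)|\le B/\sigma$, we get
$$\|(fg')_\sigma\|\le\frac B\sigma\,\|f_\sigma\|\qquad(\sigma>0).\tag{5}$$

## 3. Proof of Theorem 1(a)

Put
$$P=p_d,\qquad\varepsilon=\min(\beta,1),\qquad v_n=\big(\log(Pn)\big)^\varepsilon .$$
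Let $p\le P$ be prime and let $p^{j-1}$ be the exact power of $p$ dividing $k$. Then $\log(Pk)\ge j\log p$. By Bernoulli's inequality and (2),
$$\frac{v_{pk}}{v_k}=\Big(1+\frac{\log p}{\log(Pk)}\Big)^\varepsilon\le\Big(1+\frac1j\Big)^\varepsilon\le\frac{w_{pk}}{w_k}.$$
Every $m$ with $b_m\ne0$ is a product of such primes, so Lemma 3 gives
$$\|T_g\|_w\le\|T_g\|_v .\tag{6}$$

The estimate for a logarithmic weight is direct (compare [5, 7]). For $h=\sum h_nn^{-s}$ and $\alpha>0$, termwise integration gives
$$\sum_n\frac{|h_n|^2}{(\log(Pn))^\alpha}=\frac{2^\alpha}{\Gamma(\alpha)}\int_0^\infty\|h_\sigma\|^2P^{-2\sigma}\sigma^{\alpha-1}\,d\sigma .$$
Let $f$ be a Dirichlet polynomial. Apply this identity to $fg'$ with $\alpha=\varepsilon+2$, use (5), and then apply it to $f$ with $\alpha=\varepsilon$:
$$\sum_{n\ge2}\frac{|c_n|^2}{v_n\log^2(Pn)}\le\frac{2^{\varepsilon+2}B^2}{\Gamma(\varepsilon+2)}\int_0^\infty\|f_\sigma\|^2P^{-2\sigma}\sigma^{\varepsilon-1}\,d\sigma=\frac{4B^2}{\varepsilon(\varepsilon+1)}\|f\|_v^2 .$$
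For $n\ge2$ we have $\log(Pn)/\log n\le\log(2P)/\log2$. Hence (1) and (6) give
$$\|T_g\|_w\le\frac{2}{\sqrt{\varepsilon(\varepsilon+1)}}\cdot\frac{\log(2p_d)}{\log2}\,\|g\|_{\mathrm{Bloch}(\mathbb C_0)}.\qquad∎$$

## 4. Proof of Theorem 1(b)

By (2), $w_{mk}\ge w_k$ for all $m,k$. So Lemma 3 with $v\equiv1$ gives $\|T_g\|_w\le\|T_g\|$. At this point one could quote [3, Theorem 2.3], as [2] does. To keep the proof self-contained, we show directly that
$$\|T_g\|\le\sqrt e\,G,$$
with $G$ as in (3). The device is Uchiyama's exponential weight (see [10]).

We may assume $G>0$, since otherwise $g$ is constant. Let $f$ be a Dirichlet polynomial and put
$$\varphi=\frac{|g|^2-U_g}{G^2},\qquad V=e^{\varphi}|f|^2 .$$
Then $-1\le\varphi\le0$ and $\Delta\varphi=4|g'|^2/G^2$. With $\partial=\partial/\partial s$, it follows that
$$0\le V\le|f|^2\le U_f,\qquad \Delta V=e^\varphi\big(|f|^2\Delta\varphi+4|f'+f\,\partial\varphi|^2\big)\ge\frac{4|fg'|^2}{eG^2}.$$

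Fix $R>0$. For $0<r<1$, apply Green's formula on the disc $\Omega_r=\{|s-R|<r|s+R|\}$, whose closure lies in $\mathbb C_0$. If $\omega_r$ is its harmonic measure at $R$, then
$$\frac1{2\pi}\iint_{\Omega_r}\Delta V\,\log\frac{r|s+R|}{|s-R|}\,d\sigma\,dt=\int V\,d\omega_r-V(R)\le U_f(R).$$
Let $r\uparrow1$ by monotone convergence, and use
$$\log\frac{|s+R|}{|s-R|}=-\frac12\log\Big(1-\frac{4\sigma R}{|s+R|^2}\Big)\ge\frac{2\sigma R}{|s+R|^2}.$$
The result is
$$4\int_0^\infty\frac{\sigma R}{R+\sigma}\int_{\mathbb R}|(fg')(\sigma+it)|^2\,d\lambda_{R+\sigma}(t)\,d\sigma\le eG^2\int_{\mathbb R}|f(it)|^2\,d\lambda_R(t).$$

Formula (4) applies to $fg'$ because $g$ is a Bloch function. Indeed, $2\sigma|g'(s)|\le G$, as one sees by bounding the first Taylor coefficient of $z\mapsto g\big(it+\sigma\frac{1+z}{1-z}\big)-g(s)$ by its $H^2$ norm on the unit disc.

Let $R\to\infty$. Since $4\int_0^\infty\sigma n^{-2\sigma}d\sigma=(\log n)^{-2}$, formulas (1) and (4) and Fatou's lemma give
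$$\|T_gf\|^2=4\int_0^\infty\sigma\|(fg')_\sigma\|^2\,d\sigma\le eG^2\|f\|^2 .\qquad∎$$

**Remark.** In the arXiv version of [2], the bound $\|T_g\|_w\le\|T_g\|$ is deduced from the inequality $\|T_gf\|_w\le\|T_g\tilde f\|$, where $\tilde f=\sum a_nw_n^{-1/2}n^{-s}$. That inequality can fail because of cancellation. Take $\tilde f=\exp(M2^{-s})$ and $g'=2^{-s}\exp(-M2^{-s})$. Then $T_g\tilde f$ does not depend on $M$, while the coefficient of $4^{-s}$ in $fg'$ is $(\sqrt{w_2}-1)M$. Lemma 3 repairs this step.

## 5. Proof of Theorem 1(c)

Let $Z(x)=\sum w_nn^{-x}$ for $x>1$. By (2),
$$Z(x)=\prod_pF(p^{-x}),\qquad F(z)=\sum_{j\ge0}w_{2^j}z^j,$$
and $F$ converges for $|z|<1$. On $[0,\frac12]$ we have $\log F(z)=-w_2\log(1-z)+O(z^2)$. Therefore
$$Z(1+\delta)\asymp\zeta(1+\delta)^{w_2}\asymp(1+1/\delta)^{w_2}$$
uniformly for $\delta>0$. In particular,
$$Z(1+\delta)\le C_\beta^2\,Z(1+2\delta)\qquad(\delta>0).\tag{7}$$

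By Cauchy–Schwarz, every series in $\mathcal H^2_w$ converges absolutely on $\mathbb C_{1/2}$. This includes $g-b_1=T_g1$.

Fix $s=\frac12+\delta+it$ with $\delta>0$. Since $(\delta\log n)^2\le n^\delta$, Cauchy–Schwarz also gives
$$|h'(s)|^2\le\|h\|_w^2\sum_nw_n(\log n)^2n^{-1-2\delta}\le\frac{Z(1+\delta)}{\delta^2}\|h\|_w^2\qquad(h\in\mathcal H^2_w).$$
Take $h=T_gK$, where $K(z)=\sum w_nn^{-\bar s}n^{-z}$. Then $h'(s)=K(s)g'(s)$ and $K(s)=\|K\|_w^2=Z(1+2\delta)$. Hence, by (7),
$$\delta^2|g'(s)|^2\le\frac{Z(1+\delta)}{Z(1+2\delta)}\|T_g\|_w^2\le C_\beta^2\|T_g\|_w^2 .\qquad∎$$

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

Keep the notation of Section 3 and put $L=\log p_d$. Note that $3L>2$.

**Upper bound.** Let $\rho(\sigma)=(L+1/\sigma)^{-\varepsilon}$. For $n\ge2$, the interval $[1/\log n,\,2/\log n]$ lies in $(0,3)$. On it, $\rho(\sigma)\ge1/v_n$ and $n^{-2\sigma}\ge e^{-4}$. Thus
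$$\frac1{v_n\log^2n}\le e^4\int_0^3\sigma\rho(\sigma)n^{-2\sigma}\,d\sigma .$$
Multiply by $|c_n|^2$, sum, and use (5):
$$\|T_gf\|_v^2\le e^4B^2\int_0^3\rho(\sigma)\|f_\sigma\|^2\frac{d\sigma}\sigma=e^4B^2\sum_{n\ge1}\frac{|a_n|^2}{v_n}\int_0^3v_n\rho(\sigma)n^{-2\sigma}\frac{d\sigma}\sigma .$$
Since $\varepsilon\le1$,
$$v_n\rho(\sigma)=\Big(\frac{\sigma L+\sigma\log n}{\sigma L+1}\Big)^\varepsilon\le\min(1,\sigma L)^\varepsilon+(\sigma\log n)^\varepsilon .$$
So each integral in the last sum is at most $1/\varepsilon+\log(3L)+\Gamma(\varepsilon)$. Using $\Gamma(\varepsilon)\le1/\varepsilon$ and (6), we obtain
$$\|T_g\|_w\le e^2\sqrt{2/\varepsilon+\log(3L)}\;\|g\|_{\mathrm{Bloch}(\mathbb C_0)} .$$

**Lower bound.** We use a lacunary series over primes. That it is a Bloch function is an instance of a known criterion for series with nonnegative coefficients ([8]; see also [7, Section 3]), but it is quick to check directly.

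Put $x_j=2^j\log2$ for $j\ge0$. By Bertrand's postulate there are primes $2=q_0<q_1<\cdots$ with $x_j\le\log q_j<2x_j$. For $\sigma>0$,
$$\sum_j(\log q_j)\,q_j^{-\sigma}\le\sum_j2x_je^{-\sigma x_j}\le4\sum_j\int_{x_j/2}^{x_j}e^{-\sigma x}\,dx\le\frac4\sigma .$$
Hence $g=\sum_jq_j^{-s}$ and all its partial sums have Bloch seminorm at most $4$ on $\mathbb C_0$. But $w_q=w_2$ for every prime $q$, so $T_g1=g\notin\mathcal H^2_w$. This proves the second assertion of Theorem 2.

Finally, let $N\ge1$ be the number of $q_j$ not exceeding $p_d$, and put $g_N=\sum_{j<N}q_j^{-s}\in\mathcal D_d$. Since $L<\log q_N<2^{N+1}\log2$, we have $\log(3L)\le3N$. Therefore
$$\frac{\|T_{g_N}\|_w^2}{\|g_N\|_{\mathrm{Bloch}(\mathbb C_0)}^2}\ge\frac{\|T_{g_N}1\|_w^2}{16}=\frac N{16\,w_2}\ge\frac{\log(3\log p_d)}{48\,w_2}.\qquad∎$$

## References

1. H. Bohr, *Über die gleichmäßige Konvergenz Dirichletscher Reihen*, J. Reine Angew. Math. 143 (1913), 203–211.
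2. H. Bommier-Hato, *Volterra operators and Hankel forms on Bergman spaces of Dirichlet series*, Monatsh. Math. (2020), doi:10.1007/s00605-020-01396-6. Numbering follows arXiv:2004.04087.
3. O. F. Brevig, K.-M. Perfekt and K. Seip, *Volterra operators on Hardy spaces of Dirichlet series*, J. Reine Angew. Math. 754 (2019), 179–223; arXiv:1602.04729.
4. J. Chen and M. Wang, *Integration operators on spaces of Dirichlet series*, Acta Math. Sin. (Engl. Ser.) 39 (2023).
5. Fu, Guo and Yan, *Generalized multiplicative Hilbert operators and Volterra operators on McCarthy-Bergman spaces of Dirichlet series*, preprint, 2023 (cited as described in [7]).
6. J. B. Garnett, *Bounded Analytic Functions*, revised first edition, Springer, 2007.
7. C. Gómez-Cabello, P. Lefèvre and H. Queffélec, *Volterra operator acting on Bergman spaces of Dirichlet series*, arXiv:2402.12524.
8. S. Konyagin, H. Queffélec, E. Saksman and K. Seip, *Riesz projection and bounded mean oscillation for Dirichlet series*, Studia Math. 262 (2022), 121–149.
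9. J. E. McCarthy, *Hilbert spaces of Dirichlet series and their multipliers*, Trans. Amer. Math. Soc. 356 (2004), 881–893.
10. S. Petermichl, S. Treil and B. D. Wick, *Carleson potentials and the reproducing kernel thesis for embedding theorems*, Illinois J. Math. 51 (2007), 1249–1263.
11. *Sharp coefficient criteria for Volterra operators on Hardy spaces of Dirichlet series*, preprint, 2026, arXiv:2612.11436.
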